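\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}{Claim}[theorem]
\newtheorem{open}{Open Problem}
\newenvironment{claimproof}{\begin{proof}\renewcommand{\qedsymbol}{$\lhd$}}{\end{proof}}

\newcommand{\NP}{\textsf{NP}}
\newcommand{\ssi}{\subseteq_i}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\mc}{\textsc{Matching Cut}}
\newcommand{\mmc}{\textsc{Maximum Matching Cut}}
\newcommand{\mdpm}{\textsc{Maximum Disconnected Perfect Matching}}

\title{A Short Proof of the Dichotomies for Maximum Matching Cut}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A matching cut is an edge cut whose edges are pairwise disjoint, and \mmc\ asks for a largest one. Lucke, Paulusma and Ries classified the complexity of this problem for $H$-free graphs, for graphs of given diameter and for graphs of given radius. We give a short, self-contained proof of all three dichotomies. Its main step is an elementary lemma: in a connected $P_6$-free graph, one side of every matching cut is dominated by at most seven of its own vertices, once its isolated vertices are discarded. For diameter~$2$ we describe all matching cuts explicitly. The proof needs no propagation rules, no characterization of $P_6$-free graphs and no hardness result for graphs of large girth. It also gives the three dichotomies for \mdpm.
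\end{abstract}

\section{Introduction}\label{s-intro}

Partition the vertices of a connected graph into two non-empty sets. If the edges between the two sets are pairwise disjoint, then they form a \emph{matching cut}. The notion goes back to Graham~\cite{Gr70}, and Chv\'atal~\cite{Ch84} proved that \mc, the problem of deciding whether such a cut exists, is \NP-complete. Much of the later work restricts the input, either by bounding distances or by forbidding an induced subgraph.

The \emph{eccentricity} of a vertex is its largest distance to any vertex. The largest eccentricity in a graph is its \emph{diameter}, and the smallest is its \emph{radius}. \mc\ is polynomial-time solvable for diameter~$2$~\cite{BJ08,LL19} and even for radius~$2$~\cite{LPR22}, but it is \NP-complete for diameter~$3$~\cite{LL19}.

We write $H\ssi G$ if $H$ is an induced subgraph of $G$, and otherwise call $G$ \emph{$H$-free}. The path and the cycle on $r$ vertices are $P_r$ and $C_r$, and $K_{r,s}$ is the complete bipartite graph with classes of sizes $r$ and~$s$. Disjoint union is written as addition, so $sP_2+P_6$ consists of $s$ separate edges and a $P_6$. Polynomial-time algorithms for \mc\ were found for $P_5$-free graphs by Feghali~\cite{Fe23}, for $P_6$-free graphs by Lucke, Paulusma and Ries~\cite{LPR22}, and for $P_8$-free graphs by Lucke, Marchand and Olbrich~\cite{LMO25}.

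\subsection{Our Focus}

The task in \mmc\ is to find a largest matching cut of a connected graph, or to report that it has none; see~\cite{LLPR23} for a survey. Lucke, Paulusma and Ries~\cite{LPR24} proved the following three dichotomies.

\begin{theorem}[\cite{LPR24}]\label{t-diam}
Restricted to graphs of diameter $d$, \mmc\ has a polynomial-time algorithm for $d\leq 2$ and is \NP-hard for every $d\geq 3$.
\end{theorem}

\begin{theorem}[\cite{LPR24}]\label{t-rad}
Restricted to graphs of radius $r$, \mmc\ has a polynomial-time algorithm for $r\leq 1$ and is \NP-hard for every $r\geq 2$.
\end{theorem}

\begin{theorem}[\cite{LPR24}]\label{t-H}
Restricted to $H$-free graphs, \mmc\ has a polynomial-time algorithm if $H\ssi sP_2+P_6$ for some $s\geq 0$. Every other graph $H$ contains an induced $K_{1,3}$, $2P_3$ or cycle, and then the problem is \NP-hard.
\end{theorem}

The algorithms in~\cite{LPR24} colour a few vertices red or blue and extend the colouring by propagation rules, most of which come from Le and Le~\cite{LL19}. They alternate between propagation and branching until the uncoloured vertices are independent, and then call a constrained matching algorithm of Plesn\'{\i}k~\cite{Pl99}. The $P_6$-free case also rests on the theorem of van~'t~Hof and Paulusma~\cite{HP10} that a connected $P_6$-free graph is dominated by an induced $C_6$ or by a complete bipartite subgraph. When $H$ contains a cycle, hardness is taken from a theorem on graphs of large girth~\cite{FLPR25}. We know of no simpler treatment: the survey~\cite{LLPR23} quotes the algorithms, and~\cite{LMO25} reuses them for the minimization problem.

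\subsection{Our Results for Maximum Matching Cut}

We prove Theorems~\ref{t-diam}--\ref{t-H} using only augmenting paths in bipartite graphs and the \NP-completeness of two textbook problems. The simplification comes from examining a fixed matching cut directly, instead of following the state of a branching algorithm.
\begin{enumerate}
\item In a $P_6$-free graph, discard the isolated vertices of both sides of the cut. Then each side is connected, and one side has a dominating set of size at most~$7$ (Lemma~\ref{l-seven}). The reason is that two induced $P_3$s that start at the two ends of a cut edge, one on each side, must be joined by a second cut edge. This lemma replaces both the theorem of~\cite{HP10} and the propagation rules.
\item In a graph of diameter~$2$, each side of the cut has one of two explicit forms (Lemma~\ref{l-diam}). So all matching cuts can be listed in polynomial time.
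\item Two elementary reductions cover all hard cases, including every cycle.
\end{enumerate}
Our running times have larger exponents than those in~\cite{LPR24}. We also do not reproduce the degree bounds of the hardness constructions in that paper, which the dichotomies do not need.

Several ingredients are not new. Red-blue colourings and guessing the colours around a few vertices are standard; see~\cite{Fe23,LPR22}. From~\cite{LPR24} we take the idea of finishing an independent set by a matching computation, the way of handling the summand $sP_2$, and both reductions, which we modify. Claim~\ref{c-connected} is a version of a claim in~\cite{LPR24} that is proved there by means of a dominating complete bipartite graph. Ordinary bipartite matching is used for the last step of the minimization problem in~\cite{LMO25}. The first paragraph of the proof of Lemma~\ref{l-diam} follows~\cite{LL19,LPR24}, and the second is close to an argument of Lucke~\cite{Lu25} for bipartite graphs of diameter~$3$. To the best of our knowledge, the domination bound of Lemma~\ref{l-seven} and the description in Lemma~\ref{l-diam} have not appeared before.

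\subsection{A Second Application}

Bouquet and Picouleau~\cite{BP25} studied the problem of finding a perfect matching that contains a matching cut. In \mdpm\ this matching cut is to be as large as possible. Our proof also yields the following result, with one extra call to a perfect matching algorithm.

\begin{theorem}[\cite{LPR24}]\label{t-dpm}
Theorems~\ref{t-diam}--\ref{t-H} also hold for \mdpm.
\end{theorem}

Sections~\ref{s-poly} and~\ref{s-hard} contain the algorithms and the reductions, and Section~\ref{s-dicho} combines them. Theorem~\ref{t-dpm} is proved in Section~\ref{s-dpm}.

\section{Preliminaries}\label{s-pre}

Graphs are finite and simple. Throughout, $G=(V,E)$ is a connected graph on $n\geq 3$ vertices; smaller inputs are trivial. We write $N(x)$ for the set of neighbours of $x$, and put $N[x]=N(x)\cup\{x\}$ and $N[D]=\bigcup_{x\in D}N[x]$. A set $D\subseteq U$ \emph{dominates} the induced subgraph $G[U]$ if $U\subseteq N[D]$.

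A \emph{colouring} $(R,B)$ partitions $V$ into a set $R$ of red vertices and a set $B$ of blue vertices, either of which may be empty. An edge is \emph{bichromatic} if its ends differ in colour, and a vertex set is \emph{monochromatic} if it uses only one colour. The \emph{value} of a colouring is the number of bichromatic edges. A colouring is \emph{valid} if these edges form a matching, and then the two ends of a bichromatic edge are each other's \emph{partners}. As $G$ is connected, its matching cuts are exactly the sets of bichromatic edges of the valid colourings of positive value.

A \emph{trimmed neighbourhood} of $x$ is either $N[x]$ or a set $N[x]\setminus\{y\}$ with $y\in N(x)$. Each vertex has at most $n$ trimmed neighbourhoods, so $G$ has at most $n^2$.

\begin{observation}\label{o-basic}
In a valid colouring,
\begin{itemize}
\item[(i)] the vertices of $N[x]$ that have the colour of $x$ form a trimmed neighbourhood of $x$;
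\item[(ii)] a vertex with two neighbours of the same colour has that colour;
\item[(iii)] every clique of size at least~$3$, and every subgraph $K_{2,t}$ with $t\geq 3$, is monochromatic.
\end{itemize}
\end{observation}

\begin{proof}
Statements (i) and (ii) hold because a vertex has at most one partner. By (ii) every triangle is monochromatic, and hence so is every larger clique. In $K_{2,t}$, two vertices of the larger class share a colour. By (ii) this colour passes to the smaller class, and from there to the whole larger class.
\end{proof}

We use the following classical facts. Any matching of a bipartite graph can be turned into a maximum matching in polynomial time by augmenting paths, and every covered vertex stays covered in this process. In Section~\ref{s-dpm} we also use that one can find a maximum-weight perfect matching of a graph, or decide that it has no perfect matching, in polynomial time~\cite{Ed65}. Finally, the following problems are \NP-complete.
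\begin{itemize}
\item \textsc{Max Cut}~\cite{GJS76}: given a graph and an integer $k\geq 1$, is there a bipartition of the vertices with at least $k$ edges between the parts? We may assume that the graph is connected and has an edge, since identifying one vertex from each component does not change the answer.
\item \textsc{Exact $3$-Cover}~\cite{GJ79}: given a non-empty set $X$ of size divisible by~$3$ and a family $\mathcal S$ of $3$-element subsets of $X$, does some subfamily of $\mathcal S$ partition $X$?
\end{itemize}

\section{Polynomial-Time Results for Maximum Matching Cut}\label{s-poly}

A \emph{precolouring} assigns red or blue to every vertex outside some independent set $Z$, which may be empty. A list of precolourings is \emph{complete} if every valid colouring of positive value extends one of them, possibly after the two colours are exchanged. We first show that a complete list solves the problem, and then construct such lists.

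Fix a precolouring, and let $F$ be the set of bichromatic edges of $G-Z$. If $F$ is not a matching, then there is no valid extension, so assume that it is one. Call $z\in Z$ \emph{mixed} if it has neighbours of both colours. Call an edge $zw$ with $z\in Z$ \emph{usable} if $F$ does not cover $w$ and no other neighbour of $z$ has the colour of $w$.

\begin{lemma}\label{l-extend}
The sets of bichromatic edges of the valid extensions are exactly the sets $F\cup M$, where $M$ is a matching of usable edges that covers all mixed vertices. In polynomial time one can find a valid extension of maximum value, or decide that no valid extension exists.
\end{lemma}

\begin{proof}
In a valid extension, each bichromatic edge with an end in $Z$ is usable, and each mixed vertex lies on such an edge. Conversely, let $M$ be given. If $zw\in M$ with $z\in Z$, give $z$ the colour opposite to that of $w$. Then $zw$ is the only bichromatic edge at $z$. Every other vertex of $Z$ is not mixed, and we give it the common colour of its neighbours. The bichromatic edges now form the matching $F\cup M$.

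The usable edges form a bipartite graph. Compute a maximum matching among the usable edges at mixed vertices. If it misses a mixed vertex, then no $M$ exists. Otherwise, augment it to a maximum matching among all usable edges. The mixed vertices stay covered, so this is a largest $M$.
\end{proof}

Given a complete list, we apply Lemma~\ref{l-extend} to each member and keep the best colouring. This gives a largest matching cut, and if no colouring of positive value appears, then $G$ has no matching cut.

The next lemma is the core of the paper. For a valid colouring $(R,B)$, let $R^*$ be the set of red vertices with a red neighbour, and $B^*$ the set of blue vertices with a blue neighbour. A vertex outside $R^*\cup B^*$ is adjacent only to its partner, so it has degree~$1$.

\begin{lemma}\label{l-seven}
For every valid colouring of a connected $P_6$-free graph $G$, at least one of $G[R^*]$ and $G[B^*]$ has a dominating set of size at most~$7$.
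\end{lemma}

\begin{proof}
We may assume that $R^*$ and $B^*$ are non-empty, and that no single vertex dominates $G[B^*]$.

\begin{claim}\label{c-connected}
Both $G[R^*]$ and $G[B^*]$ are connected.
\end{claim}

\begin{claimproof}
Suppose that $G[R]$ has two components $C$ and $C'$ with at least two vertices each. Let $xp_1\cdots p_ky$ be a shortest path in $G$ from $C$ to $C'$. The vertices $p_1$ and $p_k$ are blue, with partners $x$ and $y$, so $k\geq 2$. Choose a neighbour $x'\in C$ of $x$ and a neighbour $y'\in C'$ of $y$. The only red neighbour of $p_1$ is $x$, and $p_2,\ldots,p_k$ have no neighbour in $C$ because the path is shortest. So $x'$ is adjacent to no $p_i$, and likewise neither is $y'$. Hence $x'xp_1\cdots p_kyy'$ is an induced path on at least six vertices, a contradiction. The same argument applies to blue.
\end{claimproof}

Let $I$ be the set of vertices of $R^*$ with a partner in $B^*$. Deleting vertices of degree~$1$ does not disconnect $G$, so $G[R^*\cup B^*]$ is connected and $I\neq\emptyset$. Below, $\dist$ is the distance in $G[R^*]$.

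\begin{claim}\label{c-closer}
For every $u\in I$ there is a set $A(u)\subseteq I$ of size at most~$2$ such that, for every $r\in R^*$ with $\dist(u,r)\geq 2$, some vertex of $A(u)$ is closer to $r$ than $u$ is.
\end{claim}

\begin{claimproof}
Let $v$ be the partner of $u$. As $G[B^*]$ is connected and not dominated by $v$, it has an induced path $vv_1v_2$. Let $A(u)$ consist of the partners of $v_1$ and $v_2$ that exist and lie in $R^*$. Let $uu_1u_2$ be the start of a shortest path from $u$ to $r$ in $G[R^*]$. The path $u_2u_1uvv_1v_2$ has six vertices, so it has a chord. Its two halves are induced, and $u$ and $v$ are partners. Hence the chord joins $\{u_1,u_2\}$ to $\{v_1,v_2\}$, and so $u_1$ or $u_2$ lies in $A(u)$.
\end{claimproof}

Fix $u\in I$ and let $r\in R^*$. The partner of $u$, followed by a shortest path from $u$ to $r$ in $G[R^*]$, is an induced path of $G$. Thus $\dist(u,r)\leq 3$. At most two applications of Claim~\ref{c-closer} now take us from $u$ to a vertex at distance at most~$1$ from $r$. Therefore $G[R^*]$ is dominated by
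\[
\{u\}\ \cup\ A(u)\ \cup \bigcup_{u'\in A(u)}A(u'),
\]
which has at most $1+2+4=7$ vertices.
\end{proof}

\begin{theorem}\label{t-P6}
Fix $s\geq 0$. For connected $(sP_2+P_6)$-free graphs, a complete list can be computed in polynomial time. Hence \mmc\ is polynomial-time solvable for these graphs.
\end{theorem}

\begin{proof}
First suppose that $G$ is $P_6$-free. Let $Z$ be the set of vertices of degree~$1$, which is independent as $n\geq 3$. For each union $U$ of at most seven trimmed neighbourhoods, list the precolouring in which $U\setminus Z$ is red and $V\setminus(U\cup Z)$ is blue. The list has $O(n^{14})$ members. To see that it is complete, take a valid colouring. By Lemma~\ref{l-seven} we may assume that $G[R^*]$ has a dominating set $D$ of size at most~$7$. Then $R^*=\bigcup_{x\in D}(N[x]\cap R)$ is one of the sets $U$, by Observation~\ref{o-basic}(i). As $R\setminus Z=R^*\setminus Z$, the colouring extends a member of the list.

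Now suppose that $G$ contains an induced $P_6$. By exhaustive search, find a set $D$ that induces $tP_2+P_6$ with $t$ as large as possible; note that $t<s$. By the choice of $t$, the set $Z=V\setminus N[D]$ is independent. By Observation~\ref{o-basic}(i), a valid colouring is determined on $N[D]$ by the colour and one trimmed neighbourhood of each vertex of $D$. There are at most $(2n)^{2s+4}$ such choices, and the consistent ones give a complete list.
\end{proof}

For diameter~$2$, no vertex has to be left uncoloured.

\begin{lemma}\label{l-diam}
Let $G$ have diameter at most~$2$, and let $(R,B)$ be a valid colouring with a bichromatic edge $uv$, where $u$ is red. Put $X=N[u]\setminus\{v\}$ and $Z=V\setminus(N[u]\cup N[v])$. Then
\begin{itemize}
\item[(i)] $R=X\cup\{z\in Z : z\text{ has at least two neighbours in }X\}$, or
\item[(ii)] $R=X\cup Q\cup T$ for a component $Q$ of $G[Z]$ and a trimmed neighbourhood $T$.
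\end{itemize}
\end{lemma}

\begin{proof}
The set $X$ is red and $Y=N[v]\setminus\{u\}$ is blue. Every $z\in Z$ is at distance~$2$ from both $u$ and $v$, so it has a neighbour in $X$ and a neighbour in $Y$. One of these is its partner. Hence no edge of $G[Z]$ is bichromatic, and every component of $G[Z]$ is monochromatic.

A vertex with two neighbours in $X$ is red. So, if (i) fails, some red vertex $z\in Z$ has exactly one neighbour $x$ in $X$. Let $Q$ be the component of $G[Z]$ that contains $z$, and let $T$ be the trimmed neighbourhood $N[x]\cap R$. Then $X\cup Q\cup T\subseteq R$. Conversely, let $r\in R\setminus(X\cup Q)$. Then $r$ lies in a component of $G[Z]$ other than $Q$, so $r$ and $z$ have a common neighbour outside~$Z$. This neighbour is red by Observation~\ref{o-basic}(ii), so it lies in $X$ and equals $x$. Thus $r\in T$, and (ii) holds.
\end{proof}

\begin{theorem}\label{t-diam2}
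For graphs of diameter at most~$2$, a complete list can be computed in polynomial time. Hence \mmc\ is polynomial-time solvable for these graphs.
\end{theorem}

\begin{proof}
Running over all choices of $u$, $v$, $Q$ and $T$ in Lemma~\ref{l-diam} gives $O(n^5)$ candidates for $R$. Each candidate defines a precolouring with no uncoloured vertex.
\end{proof}

\section{Hardness Results for Maximum Matching Cut}\label{s-hard}

Both reductions are variants of those in~\cite{LPR24}; for the first one, see also~\cite{LLPR23}. We add a triangle-free gadget, and we choose the gadget sizes so that the same graphs can be used in Section~\ref{s-dpm}.

\begin{theorem}\label{t-maxcut}
\mmc\ is \NP-hard for graphs that are both $K_{1,3}$-free and $C_4$-free, and also for $C_3$-free graphs.
\end{theorem}

\begin{proof}
Let $(J,k)$ be an instance of \textsc{Max Cut}. Replace each vertex $v$ of $J$ by a set $V_v$ that consists of four vertices $a_v,a'_v,b_v,b'_v$ and one vertex $v_e$ for each edge $e$ at $v$. For each edge $e=uv$ of~$J$, add the \emph{link} $u_ev_e$. Obtain $G_1$ by making each $V_v$ a clique. Obtain $G_2$ by instead making each $V_v$ complete bipartite, with $\{a_v,b_v\}$ as one class.

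In both graphs, each $V_v$ is monochromatic in every valid colouring, by Observation~\ref{o-basic}(iii). Conversely, the links form a matching, so every colouring in which all sets $V_v$ are monochromatic is valid. Thus the valid colourings correspond to the bipartitions of $V(J)$, and the value is the number of edges of $J$ between the parts. So $G_1$ and $G_2$ have a matching cut of size at least $k$ if and only if $(J,k)$ is a yes-instance.

A cycle through a link $u_ev_e$ uses a second link at $V_u$ and a second link at $V_v$. These are distinct, as only one link joins $V_u$ to $V_v$. The cycle therefore has three disjoint edges, and its length is at least~$6$. So every cycle of length $3$ or $4$ lies within one set $V_v$. It follows that $G_1$ is $C_4$-free and $G_2$ is $C_3$-free. Finally, every neighbourhood in $G_1$ consists of a clique and at most one further vertex, so $G_1$ is $K_{1,3}$-free.
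\end{proof}

\begin{theorem}\label{t-cover}
\mmc\ is \NP-hard for graphs that have no induced $2P_3$ and no induced cycle of length at least~$5$. It is also \NP-hard for graphs of diameter exactly $d$, for every $d\geq 3$, and for graphs of radius exactly $r$, for every $r\geq 2$.
\end{theorem}

\begin{proof}
Take an instance of \textsc{Exact $3$-Cover} and replace every element by two copies. This gives an equivalent instance $(X,\mathcal S)$ in which $|X|$ is a multiple of~$6$ and every $S\in\mathcal S$ has size~$6$. Form a graph $G_0$ as follows. Make $X$ a clique. For each $S\in\mathcal S$, add a clique $K_S=\{x^S:x\in S\}$ and the edges $xx^S$ for $x\in S$.

In a valid colouring, $X$ and all $K_S$ are monochromatic, and we may assume that $X$ is red. A colouring of this form is valid if and only if the sets $S$ with $K_S$ blue are pairwise disjoint. Its value is then the number of elements that these sets cover. So $G_0$ has a matching cut of size at least $|X|$ if and only if a subfamily of $\mathcal S$ partitions $X$.

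As $G_0-X$ is a disjoint union of cliques, every induced $P_3$ meets the clique $X$. Hence $G_0$ is $2P_3$-free. An induced cycle of length at least~$5$ would meet $X$ in at most two vertices, consecutive on the cycle, and would leave an induced $P_3$ in $G_0-X$. So there is no such cycle.

The clique $X$ dominates $G_0$, so $G_0$ has radius at most~$2$ and diameter at most~$3$. To reach exact values, fix $y_0\in X$, and obtain $G^{(i)}$ from $G^{(i-1)}$ by adding two vertices $y_i,y'_i$ and the triangle $y_{i-1}y_iy'_i$, starting with $G^{(0)}=G_0$. In a valid colouring all new vertices have the colour of $y_0$, so $G^{(i)}$ has the same matching cuts as $G_0$. Each step raises the diameter and the radius by at most~$1$, and $G^{(i)}$ has diameter at least $i$ and radius at least $i/2$. Hence some $G^{(i)}$ with $i\leq d$ has diameter exactly $d$, and some $G^{(i)}$ with $i\leq 2r$ has radius exactly $r$. We find these graphs in polynomial time.
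\end{proof}

\section{Dichotomies for Maximum Matching Cut}\label{s-dicho}

\begin{proof}[Proof of Theorems~\ref{t-diam} and~\ref{t-rad}]
A graph of radius at most~$1$ has diameter at most~$2$. So Theorem~\ref{t-diam2} gives both algorithms, and Theorem~\ref{t-cover} gives both hardness results.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-H}]
Recall that if $H'\ssi H$, then every $H'$-free graph is $H$-free. So if $H\ssi sP_2+P_6$, we apply Theorem~\ref{t-P6}. If $H$ contains an induced $K_{1,3}$, $C_3$ or $C_4$, we apply Theorem~\ref{t-maxcut}. If $H$ contains an induced $2P_3$ or an induced cycle of length at least~$5$, we apply Theorem~\ref{t-cover}.

These cases are exhaustive. A graph with no cycle and no induced $K_{1,3}$ is a disjoint union of paths. If it is also $2P_3$-free, then at most one of the paths has three or more vertices, and this path has at most six vertices because $2P_3\ssi P_7$. Such a graph is an induced subgraph of $sP_2+P_6$ for some $s$.
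\end{proof}

\section{Dichotomies for Maximum Disconnected Perfect Matching}\label{s-dpm}

As in~\cite{LPR24}, a valid colouring is \emph{perfect-extendable} if some perfect matching of $G$ contains all its bichromatic edges. We seek such a colouring of largest positive value. A complete list accounts for all valid colourings of positive value, so only the extension step has to change.

\begin{lemma}\label{l-extend2}
Given a precolouring, one can in polynomial time find a perfect-extendable extension of maximum value, or decide that no perfect-extendable extension exists.
\end{lemma}

\begin{proof}
We use the notation of Lemma~\ref{l-extend}. Obtain $G'$ from $G$ by deleting the vertices covered by $F$ and all non-usable edges at mixed vertices. Suppose that the bichromatic edges $F\cup M$ of a valid extension lie in a perfect matching $P$ of $G$. As $M$ covers the mixed vertices, $P\setminus F$ is a perfect matching of $G'$, and it has at least $|M|$ usable edges. Conversely, the usable edges of a perfect matching $P'$ of $G'$ form a matching $M$ that covers all mixed vertices. Lemma~\ref{l-extend} then gives a valid extension whose bichromatic edges $F\cup M$ lie in the perfect matching $F\cup P'$ of $G$. So it suffices to compute a maximum-weight perfect matching of $G'$, with weight~$1$ on usable edges and weight~$0$ elsewhere.
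\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-dpm}]
For the algorithms, apply Lemma~\ref{l-extend2} to the lists from Theorems~\ref{t-P6} and~\ref{t-diam2}.

For hardness, we show that every valid colouring of each graph from Section~\ref{s-hard} is perfect-extendable, so that the two problems coincide on these graphs. In $G_1$ and $G_2$, the links and the edges $a_va'_v$ and $b_vb'_v$ form a perfect matching that contains every matching cut. In $G_0$, the bichromatic edges cover each blue clique $K_S$, together with an even number of vertices of the red clique $X$. The rest of $X$ and the red cliques $K_S$ are cliques of even size, so they can be matched internally. In $G^{(i)}$ we add the edges $y_1y'_1,\ldots,y_iy'_i$.

The case analysis of Section~\ref{s-dicho} now applies unchanged.
\end{proof}

\section{Conclusions}\label{s-con}

The tractable cases of the dichotomies of Lucke, Paulusma and Ries follow from two short descriptions of matching cuts and one matching computation. The descriptions also bound the number of matching cuts. A graph of diameter~$2$ has $O(n^5)$ of them by Lemma~\ref{l-diam}, and a connected $P_6$-free graph of minimum degree at least~$2$ has $O(n^{14})$ by Lemma~\ref{l-seven}.

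We have not optimized the constant in Lemma~\ref{l-seven}. It cannot be lowered to~$1$: the $3$-dimensional cube is $P_6$-free, since any six of its vertices span at least six edges, and it has a matching cut with a $C_4$ on each side.

\begin{open}
What is the smallest constant that can replace~$7$ in Lemma~\ref{l-seven}?
\end{open}

\end{document}
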